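# A Fixed-Temperature Approach to Universal Lossy Compression of Analog Sources in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

The simulated annealing encoder of Baron and Weissman reaches the rate distortion function of an analog source in the limit of infinitely many iterations. We give a universal fixed-slope code that compresses $n$ samples in time $n\,\mathrm{polylog}(n)$ and reaches the rate distortion function of every stationary ergodic source with a finite first moment. Under a bound on that moment, its redundancy is $n^{-1/2+o(1)}$ for memoryless sources, and $O(\log\log n/\log n)$ for sources whose past and future have bounded mutual information. No code, however slow, improves the first bound by more than a factor $n^{o(1)}$, or the second by more than a factor $O((\log\log n)^{3/2})$. We also determine, up to a factor $\log^2 n$, the minimax redundancy of memoryless sources under a moment constraint of any order $\nu\ge1$. For bounded second moment it is $n^{-2/3}$.

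## I. Introduction

An encoder for real-valued data should need no source model, should run quickly, and should come close to the *rate distortion* (RD) limit at finite input lengths. We construct one encoder with guarantees on all three counts.

### A. Simulated annealing

Baron and Weissman [1], building on [2], [3], use *Markov chain Monte Carlo* (MCMC) to minimize an energy that combines empirical entropy and square error. Their main result [1, Theorems 2 and 3] concerns a stationary ergodic source $X$ of finite variance and a slope $\beta<0$. After $r$ passes over $n$ samples, the expected rate and distortion satisfy

$$\lim_{n\to\infty}\lim_{r\to\infty}\,[\text{rate}-\beta\cdot\text{distortion}]=\min_{D\ge0}\,[R(X,D)-\beta D].$$

Each pass is cheap. However, the result bounds neither the number of passes nor the *redundancy*, meaning the gap to the right hand side at finite $n$.

### B. Related work

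For *unknown analog sources*, universality goes back to Ziv [4]. For bounded independent and identically distributed (iid) sources at fixed rate, Linder, Lugosi, and Zeger obtained redundancy $O(\sqrt{\log\log n/\log n})$ using short blocks [5], and $O(\sqrt{\log n/n})$ using exponentially large codebooks [6]. Fixed-slope bounds are known for parametric families [7], [8].

For *finite alphabets*, Mahmood and Wagner [9] showed that the minimax redundancy at fixed distortion is $n^{-1/2}$ up to logarithmic factors, using random codes. Encoders of low complexity appear in [10], [11].

For *known sources*, polar codes reach the RD limit quickly and with a polynomially small gap [12], [13]. Large random kernels bring the gap to $n^{-1/2+\epsilon}$ in channel coding [14], [15], and Wang [16] extends this to lossy compression of a known discrete source. His work is the closest to Section III.

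*Channel simulation* gives another route. The polar schemes of [17], [18] are fast and first-order optimal, and [19] gives redundancy bounds for symmetric channels. These schemes use known statistics and common randomness. Polar source codes have also been learned from training data [20], and run without a precomputed frozen set in the lossless case [21].

To our knowledge, no earlier universal code for analog sources combines polynomial running time with polynomially small redundancy over a nonparametric class.

### C. Contributions

Our starting point is that the temperature need not be lowered. A Boltzmann distribution at one fixed temperature already has the right rate and distortion, provided that a sample from it can be described cheaply. Moreover, because distortion is additive, only the marginals of the sample need to be correct.

Our first contribution is a procedure that describes a binary vector with any prescribed marginals, at an overhead of $n^{1/2+o(1)}$ bits. The decoder knows nothing about the marginals and shares no randomness with the encoder.

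Our second contribution is a universal encoder built on this procedure. It removes the inner limit from the theorem of [1], weakens finite variance to a finite first moment, and comes with explicit redundancy bounds. Our third contribution is a set of minimax bounds against which these can be measured. In the table, $I_\infty$ is the mutual information between past and future.

| Source class | Redundancy in time $n\,\mathrm{polylog}(n)$ | Minimax redundancy, any running time |
|---|---|---|
| iid, $E\lvert X_1\rvert\le1$ | $n^{-1/2+o(1)}$ | $n^{-1/2+o(1)}$ |
| iid, $EX_1^2\le1$ | $n^{-1/2+o(1)}$ | $n^{-2/3+o(1)}$ |
| stationary ergodic, $E\lvert X_1\rvert\le1$, $I_\infty\le1$ | $O(\log\log n/\log n)$ | $(\log n)^{-1+o(1)}$ |

Section II sets up the problem. Section III presents the rounding procedure, Section IV the universal encoder, and Section V the minimax bounds. Section VI discusses limitations. Proofs are collected in the appendices.

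## II. Background

### A. Notation

Fix $\beta<0$ and put $\lambda=-\beta$. Logarithms are to base two, $h$ is the binary entropy function, and $\|\cdot\|$ is the Euclidean norm. Implied constants depend only on $\lambda$ and, in Section V, on the moment order. We assume that $n$ exceeds a threshold depending on the same quantities. Running times count real arithmetic, elementary functions, rounding, and uniform random draws at unit cost.

The *encoder* maps $x^n$ to a message $e(x^n)$ in a prefix-free set, and may use private randomness. A deterministic *decoder* maps the message to $y^n$. The *cost* is

$$\mathcal C=|e(x^n)|+\lambda\|x^n-y^n\|^2 .$$

For a stationary source $X=\{X_i\}_{i\in\mathbb Z}$ with $E|X_1|<\infty$, let

$$F_L=\inf\{I(X^L;Y^L)+\lambda E\|X^L-Y^L\|^2\},$$

where the infimum is over test channels. Rounding to integers shows that $F_1<\infty$, and $F_L$ is subadditive. By the definition of the RD function [22],

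$$F(X)\triangleq\lim_L \frac{F_L}L=\inf_L \frac{F_L}L=\inf_{D\geq 0}\,[R(X,D)-\beta D].$$

Every code satisfies

$$E\mathcal C\ge I(X^n;Y^n)+\lambda E\|X^n-Y^n\|^2\ge nF(X).\tag{1}$$

Its *redundancy* is $\mathcal R_n(X)\triangleq E\mathcal C/n-F(X)\ge0$. We write $I_\infty=I(X_{-\infty}^0;X_1^\infty)$.

### B. Lossy compression using free energy

For a distribution $Q$ on $\mathbb R^L$, the *free energy* of $x\in\mathbb R^L$ is

$$g_Q(x)\triangleq-\log\int2^{-\lambda\|x-y\|^2}Q(dy)\ge0 .$$

Its role in RD theory is classical [22], [23]. For every distribution $W$,

$$g_Q(x)\le D(W\|Q)+\lambda\int\|x-y\|^2W(dy),\tag{2}$$

with equality for the *Boltzmann distribution* $W(dy)\propto2^{-\lambda\|x-y\|^2}Q(dy)$. Hence $F_L=\inf_QE\,g_Q(X^L)$.

Cut $x^n$ into $\lfloor n/L\rfloor$ consecutive blocks $\mathbf x_i$ of length $L$, and define

$$\Phi_L(x^n)\triangleq\inf_Q\sum_i g_Q(\mathbf x_i).$$

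For every stationary source,

$$E\,\Phi_L(X^n)\le nF_L/L.\tag{3}$$

Our encoder competes with $\Phi_L$ on each individual input.

## III. Rounding with a short description

Suppose that only the encoder knows the probabilities $p_1,\ldots,p_N$, where $N\le n$. We want the decoder to obtain bits with these marginals at a cost near $\sum_i[1-h(p_i)]$.

Let $\ell=\lceil\log\log n\rceil$, let $n_0=\ell^J$ be the least power of $\ell$ that is at least $n$, and let $\delta=n_0^{-2}$. We pad $p$ to length $n_0$ with entries $1/2$ and discard the corresponding output bits. Define

$$z(q)=2\sqrt{q(1-q)},\qquad t(q)=|1-2q|.$$

For a vector $p$, let $\bar z$ and $\bar t$ be the averages of these functions over its entries, and let $\phi(p)=\min(\bar z,\bar t)$. Thus $\phi$ is small when the bits are nearly deterministic or nearly fair.

> **Algorithm 1: Round**
>
> **Input:** $p\in[0,1]^m$, with $m$ a power of $\ell$
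>
> **Output:** $v\in\{0,1\}^m$ and a bit-stream
>
> **Procedure:**
> 1. If $m>1$ and $\phi(p)>\delta$, write 1 and go to Line 4. Otherwise write 0.
> 2. Draw a single uniform $\omega\in[0,1)$, and set $v_i=1\{\omega<p_i\}$ for all $i$. // *leaf*
> 3. If $v$ is constant, write 0 and the common value. Otherwise write 1 and $v$. Return $v$.
> 4. Arrange $p$ in $\ell$ rows, and shift each row cyclically by an independent uniform amount. // *split*
> 5. Draw a uniform invertible $\ell\times\ell$ matrix $G$ over $\mathbb F_2$. Write the shifts and $G$.
> 6. For $j=1,\ldots,\ell$, do Lines 7 and 8.
> 7. For each column $i$, let $B$ consist of independent bits with that column's probabilities, and set $p^{(j)}_i=\Pr\{(GB)_j=1\mid (GB)_r=u_{r,i}\text{ for all }r<j\}$.
> 8. Set row $j$ of the array $u$ to $\mathrm{Round}(p^{(j)})$.
> 9. Multiply each column of $u$ by $G^{-1}$, undo the shifts, and return the result.

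The decoder follows the same recursion by reading the stream, and never computes a probability.

**Theorem 1.** *There is a function $\Delta(n)=n^{1/2+o(1)}$ with the following property. For every $N\le n$ and $p\in[0,1]^N$, Algorithm 1 produces a prefix-free description of a vector $v$ such that $\Pr(v_i=1)=p_i$ for all $i$. The expected length of the description is at most*

$$\sum_{i=1}^N[1-h(p_i)]+\Delta(n).$$

*Encoding and decoding take time $n\,\mathrm{polylog}(n)$.*

Appendix A contains the proof. Each split leaves only about $\sqrt\ell$ of its $\ell$ children unpolarized, so the recursion makes about $\sqrt n$ calls. The random kernels, the two-sided potential, and the pruning follow [14]–[16]. Random permutations between stages were used in [18].

The new element is that the procedure preserves one-bit marginals only, and that this property survives the recursion. A whole leaf of nearly fair bits can therefore be set by one transmitted bit. In addition, the tree is chosen from the actual input, so no frozen set is designed in advance.

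## IV. Universal algorithm with adaptive reproduction alphabet

### A. Adaptive reproduction levels

Given integers $L$ and $\gamma$, the candidate reproduction points are

$$\mathcal Y=\{\pm j^2/\gamma:\ 0\le j\le\gamma\}^L .$$

A *cell* is a product of intervals between consecutive grid values, with ties broken by a fixed rule. We use two settings:

- *Scalar setting:* $L=1$ and $\gamma=\lceil\sqrt n\rceil$.
- *Block setting:* $\gamma=\lceil\log^3n\rceil$ and $L=L_n\triangleq\left\lfloor\frac{\log n}{2\log(2\gamma+1)}\right\rfloor$, so that $L_n\sim\frac{\log n}{6\log\log n}$.

In both settings $|\mathcal Y|\le4\sqrt n$. Put $\Gamma=\log(n|\mathcal Y|)+\lambda L$ and $b=\lceil\log(2n|\mathcal Y|)\rceil$. Both are $O(\log n)$.

Blocks outside the cube $[-\gamma,\gamma]^L$, and the fewer than $L$ leftover symbols, are sent *directly*. We send the number and positions of these blocks, round each symbol to an integer, and apply an Elias code [24].

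Let $\mathbf x_1,\ldots,\mathbf x_N$ be the remaining blocks, and let $c_i$ be the cell of $\mathbf x_i$. (If $N=0$, nothing more is sent.) An occupied cell $c$ contains $N_c$ blocks, with centroid $\bar{\mathbf x}_c$. For $y\in\mathcal Y$, let $K(c,y)=2^{-\lambda\|\bar{\mathbf x}_c-y\|^2}$ when this value is at least $2^{-\Gamma}/n$, and let $K(c,y)=0$ otherwise. For a distribution $Q$ on $\mathcal Y$, define

$$Z_Q(c)=\sum_yQ(y)K(c,y),\qquad W_Q(y|c)=\frac{Q(y)K(c,y)}{Z_Q(c)},\qquad \Psi(Q)=-\sum_cN_c\log Z_Q(c).$$

We fit $Q$ by Blahut's iteration [25], and represent it by uniform binary labels as in Gallager [26].

> **Algorithm 2: Lossy encoder at fixed temperature**
>
> **Input:** $x^n\in\mathbb R^n$, $\beta$
>
> **Output:** bit-stream
>
> **Procedure:** Run Lines 1–5 in both settings. Output one flag bit and the stream with the lower cost.
> 1. Send the outlying blocks and leftover symbols directly.
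> 2. Starting from uniform $Q_0$, compute $Q_{r+1}=\sum_c\frac{N_c}NW_{Q_r}(\cdot|c)$. Let $\hat Q$ minimize $\Psi$ among $Q_0,\ldots,Q_{\gamma-1}$.
> 3. Choose and send integers $k_y\ge(2^b-|\mathcal Y|)\hat Q(y)$ with sum $2^b$. Define $a:\{0,1\}^b\to\mathcal Y$ by assigning $k_y$ consecutive labels to each $y$.
> 4. For each occupied cell, define the label distribution $\pi_c(u)\propto K(c,a(u))$.
> 5. For $s=1,\ldots,b$, let $p_i$ be the probability under $\pi_{c_i}$ that bit $s$ equals 1, given the bits already chosen for block $i$. Choose and send bit $s$ of all $N$ labels using Algorithm 1.

The decoder recovers the labels $U_i$ and outputs $a(U_i)$ for block $i$. Our first guarantee makes no probabilistic assumption on the input.

**Theorem 2.** *Let $x^n\in\mathbb R^n$ and $\mu=1+\frac1n\sum_i|x_i|$. Algorithm 2 satisfies*

$$E\mathcal C\le\min\left\{\Phi_1(x^n)+\mu\,n^{1/2+o(1)},\ \ \Phi_{L_n}(x^n)+O\!\left(\frac{\mu n}{\log n}\right)\right\},$$

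*where the $o(1)$ does not depend on $x^n$. Encoding and decoding take time $n\,\mathrm{polylog}(n)+O(\sum_i\log(1+|x_i|))$.*

The cost bound is proved in Appendix B. Its key point is that replacing blocks by centroids, and reproductions by grid points, costs only the *square* of the grid spacing. Averaging over the source gives our main result, which is proved in Appendix C.

**Theorem 3.** *Let $X$ be stationary with $\sigma=E|X_1|<\infty$. Algorithm 2 runs in expected time $n\,\mathrm{polylog}(n)+O(n\sigma)$, and*

$$\lim_{n\to\infty}\frac1nE\left[|e(X^n)|-\beta\|X^n-Y^n\|^2\right]=\inf_{D\ge0}\,[R(X,D)-\beta D].$$

*Moreover, the following bounds hold uniformly in the source.*

*(a) If $X$ is iid, then $\mathcal R_n(X)\le(1+\sigma)\,n^{-1/2+o(1)}$.*

*(b) If $I_\infty<\infty$, then $\mathcal R_n(X)=O\big((1+\sigma+I_\infty\log\log n)/\log n\big)$.*

Part (a) covers the Laplace source simulated in [1]. Part (b) covers the autoregressive source simulated there, since a Markov source has $I_\infty=I(X_0;X_1)$. Convergence alone could also be obtained from codebooks on very short blocks, in the spirit of [4], [5]. The substance of the theorem is that the running time and the redundancy bounds hold together.

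### B. Fast computation

The matrix $K$ has $O(n)$ entries. In the block setting $\gamma$ is polylogarithmic, so Line 2 takes time $n\,\mathrm{polylog}(n)$.

The scalar setting needs about $\sqrt n$ iterations, and here the quadratic grid makes $K$ sparse. A nonzero entry requires $|\bar{\mathbf x}_c-y|=O(\sqrt{\log n})$, and cells have length below 2. Suppose that the endpoint of $c$ nearer to zero is $\pm j^2/\gamma$, and that $y=\pm k^2/\gamma$. Then $|j^2-k^2|=O(\gamma\sqrt{\log n})$, so

$$|j-k|=O\!\left(\gamma\sqrt{\log n}/\max(j,1)\right).$$

Summing over $j<\gamma$ gives $O(\gamma\log^{3/2}n)$ nonzero entries. All the iterations together take $O(n\log^{3/2}n)$ operations.

For Line 5, we tabulate the cumulative sums of $k_yK(c,y)$ over $y$ for each cell. Labels with a given prefix form an interval, so each $p_i$ is found by binary search. The remaining work consists of $b$ calls to Algorithm 1 and the direct coding. This proves the time bound in Theorem 2.

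## V. Minimax redundancy

For $\nu\ge1$, let $\mathcal P_\nu$ be the class of iid sources with $E|X_1|^\nu\le1$. Let $\mathcal M$ be the class of stationary ergodic sources with $E|X_1|\le1$ and $I_\infty\le1$. For a class of sources, let $\mathcal R_n^*$ denote the infimum over all codes, of any complexity, of the worst redundancy in the class.

**Theorem 4.** *For every $\nu\ge1$,*

$$\Omega\big(n^{-\nu/(\nu+1)}\big)\le\mathcal R_n^*(\mathcal P_\nu)\le O\big(n^{-\nu/(\nu+1)}\log^2n\big).$$

*For iid sources on $[-1,1]$, the upper bound improves to $O(\log^2n/n)$. For sources with memory,*

$$\Omega\!\left(\frac1{\log n\,\sqrt{\log\log n}}\right)\le\mathcal R_n^*(\mathcal M)\le O\!\left(\frac{\log\log n}{\log n}\right).$$

Appendix D gives the proof. It follows that Algorithm 2 is nearly minimax on $\mathcal P_1$ and on $\mathcal M$ simultaneously. The case $\nu=2$ corresponds to the finite variance assumption of [1]. For bounded sources, the bound $\log^2n/n$ may be compared with $\sqrt{\log n/n}$ in [6], bearing in mind that [6] fixes the rate and we fix the slope.

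## VI. Discussion

We replaced annealing by two steps: fitting a reproduction distribution, and describing a sample that has the right Boltzmann marginals. Both take near-linear time, and the resulting redundancy is nearly optimal for two broad classes of analog sources.

**Limitations:** The $o(1)$ in Theorem 1 is $O(\log\log\ell/\log\ell)$, which vanishes very slowly. We make no claim about practical input lengths, and we have not analyzed finite precision. Our results concern a new encoder and do not bound the mixing time of the sampler in [1]. For $\nu>1$, the upper bound on $\mathcal R_n^*(\mathcal P_\nu)$ uses exhaustive search, and we do not know whether polynomial time allows an exponent above $1/2$.

**Applications:** Theorem 1 does not involve square error. It can replace simulation of a product channel whenever performance is a sum of per-coordinate expectations. It does not apply when the joint law of the output matters, because the output bits are dependent.

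## Appendix A. Proof of Theorem 1

**Marginals:** We show by induction on $m$ that $\Pr(v_i=1)=p_i$. This is immediate at a leaf. At a split, fix the shifts and $G$. Given the earlier rows of $u$, the induction hypothesis says that $u_{j,i}=1$ with probability $p_i^{(j)}$. This probability depends on the earlier rows only through column $i$. Hence column $i$ of $u$ has the law of $GB$. In particular, the events conditioned on in Line 7 almost surely have positive probability. Column $i$ of $G^{-1}u$ has the law of $B$, which completes the induction.

**Length:** Let $\mathcal I(p)=\sum_i[1-h(p_i)]$. Padding does not change it. Since each column of $u$ has the law of $GB$ and $G$ is invertible, the chain rule for entropy gives

$$E\sum_{j=1}^\ell\mathcal I(p^{(j)})=\mathcal I(p).$$

A leaf writes at most $m+2$ bits. Its expected length is at most $\mathcal I(p)+4$, as we check in three cases.

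- If $m=1$, it writes three bits.
- If $\bar z\le\delta$, then $h\le\log(1+z)\le2z$ gives $m+2\le\mathcal I(p)+2m\delta+2$.
- If $\bar t\le\delta$, then $v$ is nonconstant with probability $\max p_i-\min p_i\le m\delta$. The expected length is at most $3+m^2\delta$.

A split itself writes $O(\ell\log n)$ bits. By induction, the expected total length is at most

$$\mathcal I(p)+O(\ell\log n)\,E[\text{number of calls}].\tag{4}$$

**One split:** Fix the input $p$ of a split, and consider any one column. Because of the shifts, its entries $P_1,\ldots,P_\ell$ are independent, with $P_r$ drawn uniformly from row $r$. Let $\pi$ be the product law with these parameters, let $B\sim\pi$, and let $U=GB$. Write

$$q_j=\Pr(U_j=1\mid P,G,U^{j-1}),\qquad Z_j=E\,z(q_j),\qquad T_j=E\,t(q_j).$$

Each entry of $p^{(j)}$ has the law of $q_j$. With $\alpha=1/\log\ell$, Jensen's inequality gives

$$E\,\phi(p^{(j)})^\alpha\le\min(Z_j,T_j)^\alpha.\tag{5}$$

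Let $\iota=-\log\pi(B)$. We claim that for every real $k$,

$$Z_j\le2^{1-j}\big[(1+\bar z)^\ell-1\big],\qquad T_j\le2^{j-\ell}\big[(1+\bar t)^\ell-1\big],\tag{6}$$

$$Z_j\le2\sqrt{\Pr(\iota>k)+2^{k+1-j}},\qquad T_j\le\Pr(\iota<k)+2^{(j-k)/2}.\tag{7}$$

For $d\ne0$, both $Gd$ and $G^{\mathsf T}d$ are uniform over the nonzero vectors. Let $\mathcal E_d$ be the event that $Gd$ begins with $j-1$ zeros followed by a one. Then $\Pr(\mathcal E_d)\le2^{1-j}$.

*First bound in (6).* By subadditivity of the square root,

$$E[z(q_j)\mid P,G]\le\sum_{d\ne0}1_{\mathcal E_d}\sum_v\sqrt{\pi(v)\pi(v+d)}=\sum_{d\neq0}1_{\mathcal E_d}\prod_{r:d_r=1}z(P_r).$$

Averaging over $G$ and $P$ gives at most $2^{1-j}[\prod_r(1+Ez(P_r))-1]$. The arithmetic-geometric mean inequality finishes the bound.

*Second bound in (6).* We have

$$E[t(q_j)\mid P,G]=\sum_{u\in\mathbb F_2^{j-1}}\Big|\sum_v\pi(v)\,1\{(Gv)^{j-1}=u\}\,(-1)^{(Gv)_j}\Big|.\tag{8}$$

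Expanding the indicator in characters bounds (8) by

$$\sum_{s\in\mathbb F_2^{j-1}}\ \prod_{r:(d_s)_r=1}t(P_r),\qquad d_s=G^{\mathsf T}(s,1,0,\ldots,0)^{\mathsf T}.$$

Each $d_s$ is uniform over the nonzero vectors. The average is therefore at most $\frac{2^{j-1}}{2^\ell-1}[(1+\bar t)^\ell-1]$, as required.

*First bound in (7).* The set $A=\{v:\pi(v)\ge2^{-k}\}$ has at most $2^k$ elements. Guess $U_j$ from any element of $A$ that is consistent with $U^{j-1}$. An error requires that $B\notin A$, or that $\mathcal E_{B+v}$ occurs for some $v\in A\setminus\{B\}$. The Bayes error is no larger, so

$$E\min(q_j,1-q_j)\le\Pr(\iota>k)+2^{k+1-j}.$$

Now use $z(q)\le2\sqrt{\min(q,1-q)}$ and Jensen's inequality.

*Second bound in (7).* Let $\pi'=\pi\cdot1\{\pi\le2^{-k}\}$. Replacing $\pi$ by $\pi'$ changes (8) by at most $\Pr(\iota<k\mid P)$. By Cauchy–Schwarz, the square of the new expression is at most

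$$2^{j-1}\sum_{v,v'}\pi'(v)\pi'(v')\,1\{(G(v+v'))^{j-1}=0\}\,(-1)^{(G(v+v'))_j}.$$

For $v\ne v'$, the factor involving $G$ has mean $-1/(2^\ell-1)<0$. The diagonal terms of the sum total at most $2^{-k}$. Jensen's inequality gives the claim.

**Contraction:** We next show that

$$\sum_{j=1}^\ell E\,\phi(p^{(j)})^\alpha\le\rho\,\phi(p)^\alpha,\qquad\rho=O(\sqrt\ell\,\log\ell).\tag{9}$$

Suppose first that $\phi=\phi(p)\le1/\ell$, so that $(1+\phi)^\ell-1\le2\ell\phi$. Apply (5) with the first bound in (6) if $\phi=\bar z$, and with the second if $\phi=\bar t$. Since $\ell^\alpha=2$, the sum is at most

$$\frac{(2\ell\phi)^\alpha}{1-2^{-\alpha}}\le8\log\ell\cdot\phi^\alpha .$$

Suppose now that $\phi>1/\ell$, so that $\phi^\alpha>1/2$. The variable $\iota$ is a sum of $\ell$ independent nonnegative terms $\xi_r$ with

$$E2^{\xi_r/2}=E\big[\sqrt{P_r}+\sqrt{1-P_r}\big]\le\sqrt2 .$$

Bernstein's inequality for subexponential variables [27, Section 2.8] gives $\Pr(|\iota-E\iota|>w)\le2e^{-\Omega(w^2/\ell)}$ for $0<w\le\ell$.

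Take $w$ to be a sufficiently large constant times $\sqrt\ell\log\ell$, and apply (7) with $k=E\iota\pm w$. For large $\ell$, this gives $\min(Z_j,T_j)\le2^{-\log^2\ell}$ whenever $|j-E\iota|\ge2w$. By (5), each such $j$ contributes at most $1/\ell$. At most $4w+1$ indices remain, and each contributes at most 1. Thus (9) holds with $\rho=8w+4$.

**Number of calls:** By (9), the expected sum of $\phi^\alpha$ over the calls at depth $d$ is at most $\rho^d$. Every split has $\phi>\delta$, so the expected number of splits is at most

$$\delta^{-\alpha}\sum_{d<J}\rho^d\le\delta^{-\alpha}\rho^J=n_0^{(2+\log\rho)/\log\ell}=n_0^{1/2+O(\log\log\ell/\log\ell)}.$$

Each split makes $\ell$ calls, and $n_0<\ell n$. Substituting in (4) gives $\Delta(n)=n^{1/2+o(1)}$.

**Running time:** There are $O(\log n)$ depths, each with total input length at most $n_0$. Each column needs a table of $2^\ell=O(\log n)$ probabilities. A matrix $G$ can be drawn row by row in time $2^\ell\,\mathrm{poly}(\ell)$. The total is $n\,\mathrm{polylog}(n)$. $\square$

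## Appendix B. Proof of Theorem 2

Fix either setting and put $\eta=Ln\mu\log n/\gamma$. We prove that

$$E\mathcal C\le\Phi_L(x^n)+O(\eta+\sqrt n\log n)+b\Delta(n).\tag{10}$$

The theorem follows, because $\eta\le\mu\sqrt n\log n$ in the scalar setting and $\eta\le\mu n/\log n$ in the block setting.

**Direct coding:** A block with largest magnitude $s>\gamma$ costs $O(\log n+L\log(1+s))$, including its distortion. This is $O(Ls\log n/\gamma)$, because $\log(1+s)/s$ is decreasing. The leftover symbols cost $O(L\log(1+n\mu))$. The total is $O(\eta)$. Since $g_Q\ge0$, it remains to compete with $\sum_{i=1}^Ng_Q(\mathbf x_i)$ for an arbitrary $Q$.

**Grid spacing:** If $x$ lies between consecutive grid values of magnitudes $j^2/\gamma$ and $(j+1)^2/\gamma$, their distance $d=(2j+1)/\gamma$ satisfies

$$d<2,\qquad d^2\le(8|x|+2)/\gamma.\tag{11}$$

Consequently,

$$S\triangleq\sum_i\|\mathbf x_i-\bar{\mathbf x}_{c_i}\|^2\le8n\mu/\gamma .$$

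**Moving $Q$ to the grid:** Let $V$ be uniform over the $N$ blocks, and draw $Y$ from the Boltzmann distribution at $V$. Equality in (2) gives

$$I(V;Y)+\lambda E\|V-Y\|^2\le\frac1N\sum_ig_Q(\mathbf x_i).$$

Replace $Y$ by $E[V|Y]$, which increases neither term. Now $Y$ lies in the cube and $E\|Y\|_1\le E\|V\|_1$.

Round each coordinate of $Y$ at random, without bias, to one of its two neighboring grid values. The mutual information does not increase. The square error increases by the rounding variance, which (11) bounds. Let $Q'$ be the law of the rounded variable. By (2),

$$\sum_ig_{Q'}(\mathbf x_i)\le\sum_ig_Q(\mathbf x_i)+O(n\mu/\gamma).$$

Let $Q''$ be the mixture of $Q'$, with weight $1-1/n$, and the uniform law on $\mathcal Y$. Then $g_{Q''}\le g_{Q'}+2/n$. Every point of the cube is within squared distance $L$ of a grid point, so $g_{Q''}\le\Gamma$ throughout the cube.

**Moving the blocks to centroids:** Write $g=g_{Q''}$. Differentiation gives

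$$\nabla^2g(x)=2\lambda\,\mathrm{Id}-4\lambda^2\ln2\cdot\mathrm{Cov}(Y),$$

where $Y$ has the Boltzmann distribution at $x$. Equality in (2) shows that $E\|x-Y\|^2\le g(x)/\lambda$. Hence $\nabla^2g\succeq-4\lambda\Gamma\,\mathrm{Id}$ on the cube.

Expand $g$ about each centroid and sum over the blocks in its cell. The linear terms cancel, leaving

$$\sum_ig(\bar{\mathbf x}_{c_i})\le\sum_ig(\mathbf x_i)+2\lambda\Gamma S .$$

The truncation in $K$ loses little, because

$$Z_{Q''}(c)\ge2^{-g(\bar{\mathbf x}_c)}-2^{-\Gamma}/n\ge(1-1/n)\,2^{-g(\bar{\mathbf x}_c)}.$$

Combining the estimates so far gives

$$\Psi(Q'')\le\sum_ig_Q(\mathbf x_i)+O(\eta).\tag{12}$$

**Convergence of the iteration:** We use the standard telescoping argument for Blahut's iteration; see [28]. Every row of $K$ has a positive entry. By induction, $Q_r(y)>0$ whenever column $y$ of $K$ is nonzero, so the iterates are well defined.

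Let $\bar Q=\sum_c\frac{N_c}NW_{Q''}(\cdot|c)$. Convexity of relative entropy gives

$$
\begin{aligned}
D(\bar Q\|Q_{r+1})&\le\sum_c\frac{N_c}N\,D\big(W_{Q''}(\cdot|c)\,\|\,W_{Q_r}(\cdot|c)\big)\\
&=D(\bar Q\|Q_r)-D(\bar Q\|Q'')+\frac{\Psi(Q'')-\Psi(Q_r)}N .
\end{aligned}
$$

Sum over $r<\gamma$ and use $D(\bar Q\|Q_0)\le\log|\mathcal Y|$. This yields

$$\Psi(\hat Q)\le\Psi(Q'')+N\log|\mathcal Y|/\gamma=\Psi(Q'')+O(\eta).\tag{13}$$

The integers in Line 3 exist: round each lower bound up, and assign any remainder to one point. Sending them takes $O(\sqrt n\log n)$ bits. The law $\tilde Q(y)=k_y2^{-b}$ satisfies $\tilde Q\ge(1-\frac1{2n})\hat Q$, so

$$\Psi(\tilde Q)\le\Psi(\hat Q)+1.\tag{14}$$

**Coding the labels:** Apply Theorem 1 to each bit position, conditionally on the earlier positions. As in Appendix A, each label $U_i$ then has law $\pi_{c_i}$. By the chain rule, Line 5 writes on average at most

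$$\sum_i[b-H(\pi_{c_i})]+b\Delta(n)$$

bits. Since $\pi_c(u)=2^{-b}K(c,a(u))/Z_{\tilde Q}(c)$, a label $U\sim\pi_c$ satisfies

$$b-H(\pi_c)+\lambda E\|\bar{\mathbf x}_c-a(U)\|^2=-\log Z_{\tilde Q}(c).$$

The mean $E\,a(U_i)$ is the same for all blocks in a cell. Therefore

$$\sum_iE\|\mathbf x_i-a(U_i)\|^2=\sum_iE\|\bar{\mathbf x}_{c_i}-a(U_i)\|^2+S .$$

The labels and their distortion thus have expected cost at most $\Psi(\tilde Q)+\lambda S+b\Delta(n)$. Combining this with (12)–(14) and taking the infimum over $Q$ proves (10). $\square$

## Appendix C. Proof of Theorem 3

We have $E\mu=1+\sigma$. The time bound follows from Theorem 2, and (3) gives

$$\mathcal R_n(X)\le\min\left\{F_1-F+(1+\sigma)n^{-1/2+o(1)},\ \ \frac{F_{L_n}}{L_n}-F+O\!\left(\frac{1+\sigma}{\log n}\right)\right\},$$

where $F=F(X)$. Since $L_n\to\infty$, the second expression tends to zero. Together with (1), this proves the limit.

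For (a) and (b), we use an argument of Wyner and Ziv [29]. Let $\mathbf X_1,\ldots,\mathbf X_m$ be consecutive blocks of length $L$, and let $Y=(\mathbf Y_1,\ldots,\mathbf Y_m)$ be any reproduction. When $I_\infty<\infty$,

$$I(\mathbf X^m;Y)=\sum_j\big[I(\mathbf X_j;Y,\mathbf X^{j-1})-I(\mathbf X_j;\mathbf X^{j-1})\big]\ge\sum_jI(\mathbf X_j;\mathbf Y_j)-mI_\infty .$$

Hence $F_{mL}\ge m(F_L-I_\infty)$, and so $F_L/L-F\le I_\infty/L$. Taking $L=1$ and $I_\infty=0$ proves (a). Taking $L=L_n$ proves (b). $\square$

## Appendix D. Proof of Theorem 4

The upper bound for $\mathcal M$ is Theorem 3(b). We prove the two lower bounds, and then the upper bounds for iid sources.

**A converse inequality:** Suppose that the $X_i$ take values in a finite set. Let $\psi$ be a positive function on that set with $\sum_x\psi(x)2^{-\lambda(x-y)^2}\le\zeta$ for every real $y$. Bound $H(X^n|Y^n)$ by the cross entropy with the subprobability $\prod_i[\psi(x_i)2^{-\lambda(x_i-y_i)^2}/\zeta]$. The first inequality in (1) then gives the following weighted Shannon lower bound, for every code:

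$$E\mathcal C\ge H(X^n)+\sum_iE\log\psi(X_i)-n\log\zeta.\tag{15}$$

We will also use the fact that, for $A\ge1$,

$$1\le\vartheta(A)\triangleq\sup_y\sum_{j\in\mathbb Z}2^{-\lambda(Aj-y)^2}\le1+O(2^{-\lambda A^2/4}).$$

**Lower bound for $\mathcal P_\nu$:** Fix a constant $A\geq 1$ with $\log\vartheta(A)\le1/8$, and let $k=\lfloor(n/(3A)^\nu)^{1/(\nu+1)}\rfloor$. For $\theta\in\{0,1\}^k$, consider the iid source that puts mass $1/n$ on each point $A(k+2j-\theta_j)$, $1\le j\le k$, and the remaining mass on 0.

Its moment of order $\nu$ is at most $(k/n)(3Ak)^\nu\le1$. Its one-symbol entropy $H_0$ does not depend on $\theta$, and $F\le H_0$.

Draw $\theta$ uniformly. The sample reveals $\theta_j$ if the $j$th point occurs, and otherwise leaves it uniform. Hence

$$H(X^n)=nH_0+k\big[1-(1-1/n)^n\big]\ge nH_0+5k/8 .$$

Set $\psi(0)=1$ and $\psi=1/\vartheta(A)$ elsewhere. Every $y$ is at distance at least $Ak/2$ either from 0 or from all the other points. We may therefore take

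$$\zeta=1+2k\,2^{-\lambda A^2k^2/4}\le1+1/n .$$

Now (15) gives $E\mathcal C\ge nH_0+k/2-2$. For some $\theta$, the redundancy is at least $(k/2-2)/n=\Omega(n^{-\nu/(\nu+1)})$.

**Lower bound for $\mathcal M$:** Let $A=\sqrt{8\log\log n/\lambda}$, $q=1/(2A)$, and $k=\lceil6A\ln n\rceil$. Take independent iid bit sequences $B_i$ and $M_i$, with means $q$ and $1/k$. For a function $\theta:\{0,1\}^k\to\{0,1\}$, define

$$S_i=M_i\,\theta(B_{i-k+1}^i),\qquad X_i=A(B_i+2M_i+2S_i).$$

The value $X_i$ determines $(B_i,M_i,S_i)$. The source is a sliding-window function of an iid process, and so it is stationary and ergodic. Also $E|X_1|\le A(q+4/k)\le1$.

The future is a function of $(B_1^\infty,M_1^\infty)$, which is independent of the past, and of $S_1^{k-1}$. Therefore

$$I_\infty\le H(S_1^{k-1}\mid M_1^{k-1})\le1,$$

and the source belongs to $\mathcal M$. With $H_0=h(q)+h(1/k)$, we have $H(X^m)\le mH_0+k$ for every $m$. Hence $F\le H_0$.

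Draw $\theta$ uniformly. Two windows $B_{i-k+1}^i$ at different times agree with probability at most $(1-q)^k\le n^{-3}$, as one sees by revealing the bits in time order. All $n$ windows are therefore distinct with probability at least $1-1/n$. Given $M$ and distinct windows, the bits $S_i$ at times with $M_i=1$ are independent and fair. It follows that

$$H(X^n)\ge nH_0+(n-1)/k .$$

Apply (15) with $\psi=1$ and $\zeta=\vartheta(A)=1+O(\log^{-2}n)$. For some $\theta$, the redundancy is at least $(1-1/n)/k-O(\log^{-2}n)$. Since $k=O(\log n\sqrt{\log\log n})$, this is the stated bound.

**A small family of reproduction laws:** Let $\tau=\lceil n^{1/(\nu+1)}\rceil$, and send the symbols with $|x_i|>\tau$ directly. Each costs $O((|x_i|/\tau)^\nu\log n)$, so their expected total cost is $O(\tau\log n)$. For the other symbols it suffices to consider $Q$ supported on $[-\tau,\tau]$, because projecting $Q$ onto that interval cannot increase $g_Q$ there.

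The functions $f_Q=2^{-g_Q}$ are Gaussian mixtures. Such families are known to have small metric entropy [30], and we prove the version that we need. Write $2^{-\lambda x^2}=Ee^{\mathrm ixW}$ with $W$ Gaussian. Then

$$|f_Q^{(d)}|\le E|W|^d\le\kappa^d\sqrt{d!}$$

for a constant $\kappa$. Thus the Taylor coefficients of $f_Q$ are uniformly bounded. On a unit interval, the first $\lceil\log n\rceil$ terms about the midpoint approximate $f_Q$ within $n^{-3}$.

Record these coefficients to precision $n^{-3}$ on each of the $2\tau$ unit intervals. There are $2^{O(\tau\log^2n)}$ possible records, and two laws with the same record have mixtures within $4n^{-3}$ of each other on $[-\tau,\tau]$.

Choose one law for each record that occurs, and mix it with the uniform law on the integers in $[-\tau,\tau]$, giving the latter weight $1/n$. The uniform component contributes $\Omega(1/(n\tau))$ to the mixture, which exceeds $4n^{-3}$. We obtain a family $\mathcal Q$ with $\log|\mathcal Q|=O(\tau\log^2n)$, such that every $Q$ has a counterpart $Q'\in\mathcal Q$ satisfying

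$$g_{Q'}\le g_Q+2/n\quad\text{on }[-\tau,\tau].\tag{16}$$

**A mixture codebook:** We use a mixture codebook in the manner of [31]. For each $N\le n$, let $\Pi$ be the average of $Q^{\otimes N}$ over $Q\in\mathcal Q$, and draw codewords $y_1,y_2,\ldots$ independently from $\Pi$.

Take a net of $[-\tau,\tau]^N$ with coordinate spacing $1/(n\tau)$. It has $2^{O(n\log n)}$ points. For a net point $x$, partition the cube into the shells $\{y:s\le\|x-y\|^2<s+1\}$, for integers $0\le s\le4n\tau^2$. Some shell has a probability $q$ under $\Pi$ that satisfies

$$\log(1/q)+\lambda s\le g_\Pi(x)+O(\log n).$$

Except with probability $e^{-n^2}$, that shell contains a codeword of index $j\le\lceil n^2/q\rceil$. By a union bound, we can fix one codebook that works for all net points.

Since $g_\Pi\le4\lambda n\tau^2$, an Elias code describes $j$ in $\log j+O(\log n)$ bits. Moving an input to the net changes every squared distance to the cube by at most 4. Hence every $x\in[-\tau,\tau]^N$ is encoded at cost at most $g_\Pi(x)+O(\log n)$. By (16), for every $Q$ this is at most

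$$\sum_ig_Q(x_i)+O(\tau\log^2n).$$

Taking expectations and then the infimum over $Q$ gives $E\mathcal C\le nF_1+O(\tau\log^2n)$. For iid sources $F_1=F$, which proves the upper bound for $\mathcal P_\nu$. For sources on $[-1,1]$, take $\tau=1$; no symbol is then sent directly. $\square$
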